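\documentclass{amsproc}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oQ}{\overline{\Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}

\numberwithin{equation}{section}

\begin{document}

\title{Quartic and quintic fields whose generators are all large}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct quintic fields $k$ in which every generator has Mahler measure $\gg |\Delta_k|^{4/15}$, and we obtain the same
bound in each degree divisible by five. The exponent exceeds the value $1/4$ suggested by Schanuel's theorem. The fields
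belong to a family in which the least height of a generator is governed by the divisors of the parameter. We also prove that
the optimal exponent for quartic fields with any prescribed cubic resolvent field is exactly $1/3$. These results answer
in part a question of Bhargava and Vemulapalli.
\end{abstract}

\maketitle

\section{Introduction}

Write $H$ for the absolute multiplicative Weil height on $\oQ$. For a number field $k$ of degree $d$ and discriminant
$\Delta_k$ we put
\[
M(k) = \min\bigl\{H(\alpha)^d : k = \Q(\alpha)\bigr\}.
\]
This is the least Mahler measure of an integer polynomial that defines $k$. Up to a factor depending on $d$, it is also the least
size of the coefficients of such a polynomial.

Ruppert \cite{Ru} asked whether $M(k) \ll_d |\Delta_k|^{1/2}$. Vaaler and Widmer \cite{VW1} proved this for fields with a real
place, and for all fields under GRH. It was recently proved in general by Bhargava and Vemulapalli \cite{BV1}, and independently,
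from the quasi-Riemann hypothesis, by Frei, Sofos and Widmer \cite{FSW}. The next problem is to find the true exponent. Let
$\gamma(d)$ be the infimum of the numbers $\gamma$ such that $M(k) \ll_{d,\gamma} |\Delta_k|^{\gamma}$ for all $k$ of degree $d$. The
following is asked in \cite[Section 1]{BV2}.

\begin{question}{\sc [Bhargava and Vemulapalli, 2026]}\label{q1}
What is $\gamma(d)$? What is the corresponding exponent when the Galois group and the signature of $k$ are also fixed?
\end{question}

By \cite{BV1} and a lower bound of Widmer \cite{Wi}, we have $\gamma(d) = 1/2$ for even $d$. For odd $d$ it is shown in \cite{BV2} that
$\gamma(d) \le (d-1)/(2d-1)$. Under the quasi-Riemann hypothesis the same paper obtains the exponent $(d-1)/2d$ for primitive
fields, that is, for fields with no proper subfield other than $\Q$. Together with a lower bound of Dubickas \cite{Du} this gives
$\gamma(3) = 1/3$. Moreover $\gamma(d) \ge 1/3$ whenever $3$ divides $d$, again by \cite{BV2}.

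These lower bounds come from fields with a subfield of index two or three. Without such a subfield the natural guess is
$1/4$. Indeed, the main term in Schanuel's count \cite{Sc} of the $\alpha$ in $k$ with $H(\alpha)^d \le X$ is
$|\Delta_k|^{-1/2+o(1)} X^2$, and this reaches $1$ near $X = |\Delta_k|^{1/4}$. The published lower bounds that we know of are smaller
still. In the first open degree, $d = 5$, the bound of \cite{Du} is $3/20$. The counting argument of \cite{VW2}, combined with Bhargava's
theorems \cite{Bh4, Bh5}, gives $1/6$ for quintic fields and $1/5$ for primitive quartic fields.

We show that the guess $1/4$ is wrong in both cases.

\begin{theorem}\label{thm1}
Let $d$ be a positive multiple of $5$. There are infinitely many number fields $k$ of degree $d$ such that
\[
M(k) \asymp_d |\Delta_k|^{4/15}.
\]
In particular $\gamma(d) \ge 4/15 > 1/4$.
\end{theorem}

The fields are explicit. Call a positive integer $n$ \emph{admissible} if $n$ is squarefree, $n \equiv 11 \pmod{1800}$, and
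$n^6 - 1$ is not divisible by the square of a prime larger than $5$. Put
\begin{equation}\label{mu}
f_n(x) = x^5 - 20x^2 + 48n^2, \qquad \mu(n) = \min_{r \mid n}\ \max\bigl\{r^{-1} n^{8/5},\ r^2 n^{2/5}\bigr\},
\end{equation}
where $r$ runs over the positive divisors of $n$.

\begin{theorem}\label{thm2}
Let $n$ be admissible. Then $f_n$ defines a quintic field $k$ with Galois group $S_5$, and
\[
|\Delta_k| \asymp n^6, \qquad M(k) \asymp \mu(n),
\]
with absolute implied constants.
\end{theorem}

Thus $M(k)$ has order $|\Delta_k|^{1/5}$ if $n$ has a divisor of order $n^{2/5}$, and it has order $|\Delta_k|^{4/15}$ if $n$ is
prime.

In degree four there is a different obstruction, which comes from a conic with no rational point. The Galois group of a primitive
quartic field is $A_4$ or $S_4$. It permutes transitively the three partitions of the four embeddings into two pairs, and the cubic field
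attached to this action is the \emph{cubic resolvent}. When the resolvent is fixed we can determine the exponent exactly.

\begin{theorem}\label{thm3}
Let $L$ be a cubic field. Every quartic field $k$ with cubic resolvent $L$ satisfies
\begin{equation}\label{quartup}
M(k) \ll_L |\Delta_k|^{1/3}.
\end{equation}
Conversely, for each signature that such a field can have, there are infinitely many such fields with
\begin{equation}\label{quartlow}
M(k) \gg_L |\Delta_k|^{1/3}.
\end{equation}
In particular, for the groups $A_4$ and $S_4$, and for each possible signature, the exponent in Question {\rm \ref{q1}} is at least $1/3$.
\end{theorem}

All three theorems are unconditional. They do not settle Question \ref{q1}. In degree five we are left with
$4/15 \le \gamma(5) \le 4/9$, where the quasi-Riemann hypothesis lowers $4/9$ to $2/5$. For $A_4$ and $S_4$, with the resolvent allowed to
vary, that hypothesis leaves the interval $[1/3, 3/8]$.

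Several of our tools have earlier sources. The proof of Theorem \ref{thm2} is an arithmetic relative of Max Noether's
description of the pencils on a plane curve; see \cite{CK} for curves with nodes. Here the primes dividing $n$ play the part of the nodes.
The bound (\ref{quartup}) uses the construction of generators from the inverse different in \cite{BV2}. The bound (\ref{quartlow}) uses the determinant
argument of Silverman \cite{Si}. It was suggested by the classical relation between binary quartic forms and pairs of conics, for which see \cite{Wo}.

\section{Preliminaries}

Let $k$ have degree $d$ and ring of integers $O_k$. Suppose that $\omega_1, \dots, \omega_N$ in $k$ generate a nonzero fractional ideal $\fb$. The
projective height is given by
\begin{equation}\label{height}
H(\omega_1, \dots, \omega_N)^d = \Norm(\fb)^{-1} \prod_{\sigma : k \to \C} \max_j |\sigma \omega_j|,
\end{equation}
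and $H(\alpha) = H(1, \alpha)$. We use the standard properties of heights in \cite[Chapters 1 and 2]{BG}. Our first lemma is essentially in \cite{Si}.

\begin{lemma}\label{lembasis}
Let $F$ be a subfield of $k$, and let $\omega_1, \dots, \omega_N$ be a basis of $k$ over $F$. Then
\[
\bigl(|\Delta_k|\, |\Delta_F|^{-N}\bigr)^{1/2d} \le \sqrt{N}\, H(\omega_1, \dots, \omega_N).
\]
\end{lemma}

\begin{proof}
The discriminant $D$ of the basis is a nonzero element of the product of $\Norm_{k/F}(\fb)^2$ and the relative discriminant of $k/F$.
By Hadamard's inequality,
\[
\Norm(\fb)^2\, |\Delta_k|\, |\Delta_F|^{-N} \le |\Norm_{F/\Q} D| \le N^d \prod_{\sigma : k \to \C} \max_j |\sigma \omega_j|^2 .
\]
Now apply (\ref{height}).
\end{proof}

Let $P$ and $Q$ be polynomials of degree at most $e$, where $e \ge 1$. We write $\Res(P, Q)$ for the determinant of the $2e$ polynomials
\begin{equation}\label{sylv}
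P,\ xP,\ \dots,\ x^{e-1}P,\quad Q,\ xQ,\ \dots,\ x^{e-1}Q
\end{equation}
with respect to $1, x, \dots, x^{2e-1}$. It is nonzero if $P$ and $Q$ are coprime and one of them has degree $e$. Replacing $x$ by $Ex$ in
both polynomials multiplies it by $E^{e^2}$. For complex polynomials, $\|P, Q\|$ denotes the largest absolute value of a coefficient of $P$ or $Q$.

\begin{lemma}\label{lemarch}
Let $\xi_1, \dots, \xi_5$ be complex numbers with $|\xi_i| \le A$, and $|\xi_i - \xi_j| \ge A^{-1}$ for $i \ne j$. Let $e \in \{1, 2\}$, and
let $P, Q$ in $\C[x]$ have degree at most $e$. Then
\[
\prod_{i=1}^5 \max\bigl\{|P(\xi_i)|, |Q(\xi_i)|\bigr\} \gg_A \|P, Q\|^{5-2e}\, |\Res(P, Q)|.
\]
\end{lemma}

\begin{proof}
Denote the five factors by $t_i$, and order the points so that $t_1 \le \dots \le t_5$. Evaluate the polynomials (\ref{sylv}) at
$\xi_1, \dots, \xi_{2e}$. Up to sign, the determinant of the resulting matrix is $\Res(P, Q)$ times a Vandermonde determinant. The entries that belong to $\xi_i$
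are $O_A(t_i)$. Hence
\[
|\Res(P, Q)| \ll_A t_1 \cdots t_{2e}.
\]
Lagrange interpolation at $\xi_1, \dots, \xi_{e+1}$ gives $\|P, Q\| \ll_A t_{e+1}$, and $t_{e+1} \le t_i$ for each of the $5 - 2e$ indices $i > 2e$.
\end{proof}

\begin{lemma}\label{lemnonarch}
Let $R$ be a discrete valuation ring with finite residue field, and let $B = R[x]/(f)$ with $f$ monic. Let $P, Q$ in $R[x]$ have degree at most $e$ and
nonzero resultant. Suppose that some coefficient of $P$ or $Q$ is a unit. Then
\[
[B : PB + QB] \le [R : \Res(P, Q) R].
\]
\end{lemma}

\begin{proof}
One of $P, Q$ reduces to a nonzero polynomial of degree at most $e$ over the residue field. By Nakayama's lemma, the $R$-module
$B/(PB + QB)$ is therefore generated by $1, x, \dots, x^{e-1}$. So it is a quotient of the module of polynomials of degree less than $2e$. The kernel contains the
polynomials (\ref{sylv}), and these span a submodule of index $[R : \Res(P, Q)R]$.
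\end{proof}

\section{A family of quintic fields}

Let $n$ be admissible, let $\theta$ be a root of $f_n$, and put
\[
K = \Q(\theta), \qquad E = n^{2/5}.
\]

\begin{lemma}\label{lemfamily}
The following hold, with absolute implied constants.
\begin{enumerate}
\item[(i)] The field $K$ has degree $5$ and Galois group $S_5$.
\item[(ii)] We have $[O_K : \Z[\theta]] = jn$, where $j \ll 1$ and $j$ has no prime factor larger than $5$. Moreover $|\Delta_K| \asymp n^6$, and each prime that
ramifies in $K$ divides $30(n^6 - 1)$.
\item[(iii)] If $\theta_1, \dots, \theta_5$ are the complex roots of $f_n$, then $|\theta_i| \asymp E$, and $|\theta_i - \theta_l| \asymp E$ for $i \ne l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $n \equiv 11 \pmod{25}$, we have $f_n \equiv (x - 2)^5 \pmod 5$, and $f_n(2) = 48(n^2 - 1)$ is not divisible by $25$. So $f_n(x + 2)$ is an Eisenstein
polynomial at $5$.

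The discriminant of $x^5 + ax^2 + b$ is $b(3125b^3 + 108a^5)$. For $f_n$ this equals
\begin{equation}\label{disc}
2^{16}\, 3^4\, 5^5\, n^2 (n^6 - 1).
\end{equation}
By admissibility, $(n^6 - 1)/360$ is a squarefree integer, larger than $1$ and prime to $30n$. Each of its prime factors divides $\Delta_K$ exactly once. Hence the
Galois group contains a transposition, and (i) follows.

It is clear from (\ref{disc}) that $[O_K : \Z[\theta]]$ divides $2^9 3^3 5^3 n$. On the other hand, the number
\begin{equation}\label{eta}
\eta = \frac{48n}{\theta} = \frac{20\theta - \theta^4}{n}
\end{equation}
satisfies $\eta^2 = 48(20 - \theta^3)$, so it lies in $O_K$. It has order $n$ in $O_K/\Z[\theta]$. This gives (ii).

Finally, the numbers $\theta_i/E$ are the roots of $x^5 - 20n^{-6/5}x^2 + 48$. As $n \ge 11$, this polynomial has bounded coefficients and its discriminant is bounded
away from zero. Its constant term is fixed, and so (iii) holds.
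\end{proof}

\section{Proof of Theorem \ref{thm2}}

We prove a relative version, which will be needed for Theorem \ref{thm1}. Theorem \ref{thm2} follows from Lemma \ref{lemfamily} and the case $F = \Q$.

\begin{theorem}\label{thmrel}
Let $F$ be a number field of degree $m$, and let $n$ be admissible. Assume that $\Delta_F$ is prime to $30(n^6 - 1)$, and that each prime factor of $n$
remains prime in $F$. Then $k = F(\theta)$ has degree $d = 5m$, and
\[
|\Delta_k| \asymp_F n^{6m}, \qquad M(k) \asymp_F \mu(n)^m.
\]
\end{theorem}

\begin{proof}
Implied constants depend only on $F$. The discriminants of $F$ and $K$ are coprime. So these fields are linearly disjoint,
$O_k = O_F \otimes O_K$, and $|\Delta_k| = |\Delta_F|^5 |\Delta_K|^m \asymp n^{6m}$. Note also that
\begin{equation}\label{mu2}
\mu(n) = \min_{r \mid n}\ r^{-1} E \max\{E, r\}^3 .
\end{equation}

\medskip
\noindent\emph{The upper bound.} Let $r$ divide $n$, and let $\theta_1$ be a real root of $f_n$. The number $\theta/r$ is a root of the integer polynomial
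\[
r^3 x^5 - 20x^2 + 48(n/r)^2 .
\]
If $r \le E$, put $\beta = \theta/r - a$, where $a$ is an integer nearest to $\theta_1/r$. One conjugate of $\beta$ has absolute value at most $1/2$, and the other four are
$O(E/r)$. Thus
\[
H(\beta)^5 \ll r^3 (E/r)^4 = E^4/r.
\]
If $r > E$, put $\beta = r/\theta - a$, where $a$ is an integer nearest to $r/\theta_1$. In the same way,
\[
H(\beta)^5 \ll (n/r)^2 (r/E)^4 = E r^2 .
\]
In both cases $K = \Q(\beta)$. Fix a generator $\omega$ of $F$. For some integer $i$ with $0 \le i \le d^2$, the number $\beta + i\omega$ has $d$ distinct
conjugates, and $H(\beta + i\omega) \ll H(\beta)$. Hence $M(k) \ll \mu(n)^m$.

\medskip
\noindent\emph{The lower bound.} Suppose that $k = \Q(\alpha)$. The six numbers
\[
1,\ \theta,\ \theta^2,\ \alpha,\ \alpha\theta,\ \alpha\theta^2
\]
are linearly dependent over $F$. After cancelling a common factor we get
\[
\alpha = P(\theta)/Q(\theta),
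\]
where $P$ and $Q$ are coprime in $F[x]$. As $\alpha$ is not in $F$, the number $e = \max\{\deg P, \deg Q\}$ is $1$ or $2$.

Let $\fc$ be the ideal generated by all the coefficients of $P$ and $Q$. We scale the pair $(P, Q)$ so that $\fc$ is an integral ideal of least norm in its class. Then
$\Norm(\fc) \ll 1$. No rational prime divides $\fc$, so our hypothesis on $n$ shows that $\fc$ is prime to $n$. Let $r$ be the product of the primes $p \mid n$ that divide both
$P(0)$ and $Q(0)$. Put
\[
\rho = |\Norm_{F/\Q} \Res(P, Q)| \ne 0, \qquad \fg = P(\theta) O_k + Q(\theta) O_k .
\]

We first show that
\begin{equation}\label{finite}
\Norm(\fg) \ll r^m \rho .
\end{equation}
Let $R$ be the completion of $O_F$ at a nonzero prime ideal. Put $B = R[x]/(f_n)$ and $O = O_k \otimes_{O_F} R$, and let $c$ generate $\fc R$. For each ideal $I$ of finite index in $B$ we have
$[O : IO] \le [O : B][B : I]$. Applying Lemma \ref{lemnonarch} to $P/c$ and $Q/c$, we obtain
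\begin{equation}\label{local}
[O : \fg O] \le [R : cR]^5\, [O : B]\, [R : \Res(P, Q) R].
\end{equation}

Suppose that the prime ideal is $pO_F$, where $p$ divides $n/r$. We claim that the factor $[O : B]$ may then be omitted from (\ref{local}). We have
$f_n \equiv x^2(x^3 - 20) \pmod p$. Hensel's lemma gives a corresponding decomposition $B = B_0 \times B_1$, in which $B_0$ is a local ring whose maximal ideal contains $x$.
As $p > 5$, the polynomial $x^3 - 20$ is separable modulo $p$. Hence $B_1$ is integrally closed, and $O = O_0 \times B_1$ with $B_0 \subseteq O_0$. One of $P(0)$, $Q(0)$ is a unit in $R$,
so one of $P$, $Q$ is a unit in $B_0$. It follows that
\[
O/\fg O = B_1/(PB_1 + QB_1) = B/(PB + QB).
\]
The claim now follows from Lemma \ref{lemnonarch}.

By Lemma \ref{lemfamily}(ii), the product of the indices $[O : B]$ over all the remaining prime ideals is $(jr)^m$. Multiplying the local estimates gives (\ref{finite}).

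We turn to the archimedean places. For an embedding $\tau$ of $F$ into $\C$, put
\[
h_\tau = \|(\tau P)(Ex), (\tau Q)(Ex)\|.
\]
One of $P, Q$ has a nonzero algebraic integer as its coefficient of $x^e$. One of $P(0), Q(0)$ is nonzero because $P$ and $Q$ are coprime, and it lies in $rO_F$. Taking norms of
these two numbers, we find that
\begin{equation}\label{coeff}
\prod_\tau h_\tau \ge \max\{E^e, r\}^m .
\end{equation}
For each $\tau$ we apply Lemma \ref{lemarch} to $(\tau P)(Ex)$ and $(\tau Q)(Ex)$ at the points $\theta_i/E$. This gives
\begin{equation}\label{infinite}
\prod_{\sigma : k \to \C} \max\bigl\{|\sigma(P(\theta))|, |\sigma(Q(\theta))|\bigr\} \gg E^{e^2 m} \rho \prod_\tau h_\tau^{5 - 2e}.
\end{equation}

When (\ref{finite}), (\ref{coeff}) and (\ref{infinite}) are inserted in (\ref{height}), the resultant cancels. We are left with
\begin{equation}\label{key}
H(\alpha)^5 \gg
\begin{cases}
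r^{-1} E \max\{E, r\}^3 & \text{if $e = 1$,}\\[2pt]
r^{-1} E^4 \max\{E^2, r\} & \text{if $e = 2$.}
\end{cases}
\end{equation}
The first expression is at least $\mu(n)$ by (\ref{mu2}). The second is at least $E^4$, which is the term $r = 1$ in (\ref{mu2}). Therefore $H(\alpha)^d \gg \mu(n)^m$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{secsieve}

Write $d = 5m$. Choose a prime $\ell > 7$ with $\ell \equiv 1 \pmod m$, and let $F$ be the subfield of degree $m$ in the $\ell$th cyclotomic field. Fix a primitive root $g$
modulo $\ell$, and let $\mathcal{P}(X)$ be the set of primes $p \le X$ such that
\[
p \equiv 11 \pmod{1800}, \qquad p \equiv g \pmod{\ell}.
\]
Then $|\mathcal{P}(X)| \asymp_\ell X/\log X$ for large $X$. Each such $p$ remains prime in $F$, and $\ell$ does not divide $30(p^6 - 1)$. If $p$ is admissible, then Theorem \ref{thmrel} applies with
$n = p$. Since $\mu(p) = p^{8/5}$, it gives a field $k$ of degree $d$ with
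\[
M(k) \asymp p^{8m/5} \asymp |\Delta_k|^{4/15}.
\]

It remains to show that infinitely many of these primes are admissible. We count the $p$ in $\mathcal{P}(X)$ for which $q^2$ divides $p^6 - 1$ for some prime $q > 5$.
Necessarily $q \ne \ell$, and $p$ lies in one of at most six reduced residue classes modulo $q^2$.

By the Siegel--Walfisz theorem, the primes $q \le (\log X)^3$ account for at most $(\kappa + o(1)) |\mathcal{P}(X)|$ values of $p$, where
\[
\kappa = \sum_{\substack{q \ge 7\\ q \text{ prime}}} \frac{6}{q(q-1)} < \sum_{i \ge 7} \frac{6}{i(i-1)} = 1 .
\]
For $(\log X)^3 < q \le X^{3/4}$ we count all the integers up to $X$ in these residue classes. Their number is
\[
\ll \sum_q \bigl(X q^{-2} + 1\bigr) \ll X (\log X)^{-3}.
\]

Now let $q > X^{3/4}$. The prime $q$ divides only one of the four numbers $p \pm 1$ and $p^2 \pm p + 1$, and $q^2$ is too large to divide $p \pm 1$. So $p^2 \pm p + 1 = sq^2$ with
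$1 \le s \le 2X^{1/2}$, or equivalently
\[
(2p \pm 1)^2 - 4sq^2 = -3 .
\]
As $p \ge 11$, the integer $s$ cannot be a square. Therefore $2p \pm 1 + 2q\sqrt{s}$ is an integer of norm $-3$ in the real quadratic field $\Q(\sqrt{s})$, and it lies between $1$ and $O(X)$.
That field has at most two ideals of norm $3$, and its fundamental unit exceeds $3/2$. So each $s$ accounts for $O(\log X)$ values of $p$, and the total is $O(X^{1/2} \log X)$.

We conclude that at least $(1 - \kappa - o(1))|\mathcal{P}(X)|$ of the primes in $\mathcal{P}(X)$ are admissible. Theorem \ref{thm1} follows.

\section{Quartic points on a conic}

The next lemma contains the obstruction in degree four.

\begin{lemma}\label{lemconic}
Let $\cC$ be a smooth conic in $\PP^2$, defined over $\Q$, with no rational point. Let $z$ be a point of $\cC$ whose field of definition $k$ is a primitive quartic field. Then each generator $\alpha$ of $k$
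satisfies
\[
H(\alpha) \gg_{\cC} |\Delta_k|^{1/8} H(z)^{-1/2}.
\]
\end{lemma}

\begin{proof}
Fix a quadratic field $F$ over which $\cC$ has a point, and an isomorphism $\phi : \PP^1 \to \cC$ defined over $F$. As $k$ has no quadratic subfield, the field $k' = kF$ has degree $4$ over $F$.
Both $\alpha$ and $\xi = \phi^{-1}(z)$ generate $k'$ over $F$. The map $\phi$ is given by quadratic forms with no common zero, so that
\begin{equation}\label{xi}
H(\xi) \ll_{\cC} H(z)^{1/2}.
\end{equation}

We claim that $1, \alpha, \xi, \alpha\xi$ are linearly independent over $F$. If they are not, then $\xi = \psi(\alpha)$ for some $\psi$ in $\mathrm{PGL}_2(F)$, because neither $\alpha$ nor $\xi$ lies in $F$.
Thus $\chi = \phi \circ \psi$ is an isomorphism $\PP^1 \to \cC$ over $F$ with $\chi(\alpha) = z$. The nontrivial automorphism $\tau$ of $k'/k$ fixes $\alpha$ and $z$, so we also have
$\chi^\tau(\alpha) = z$. The element $\chi^{-1} \circ \chi^\tau$ of $\mathrm{PGL}_2(F)$ then fixes a point of degree $4$ over $F$, and so it is the identity. Hence $\chi$ is defined over $\Q$. But then
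$\chi(0)$ is a rational point of $\cC$. This contradiction proves the claim.

We have $H(1, \alpha, \xi, \alpha\xi) = H(\alpha) H(\xi)$ and $|\Delta_{k'}| \ge |\Delta_k|^2$. Lemma \ref{lembasis}, applied to $k'/F$, therefore gives
$H(\alpha) H(\xi) \gg_F |\Delta_k|^{1/8}$. Now use (\ref{xi}).
\end{proof}

Next we produce points for which $|\Delta_k|$ is large in comparison with $H(z)$.

\begin{lemma}\label{lempoints}
Let $L$ be a cubic field. Prescribe the signature $(4, 0)$ or $(0, 2)$ if $L$ is totally real, and the signature $(2, 1)$ otherwise. Then there is a smooth conic $\cC$ over $\Q$, with no rational point, which has the following
property. For each large $T$ it contains a point $z$ whose field of definition $k$ is a primitive quartic field with cubic resolvent $L$ and the prescribed signature, and
\[
H(z) \ll_L T^{1/2}, \qquad |\Delta_k| \gg_L T^6 .
\]
\end{lemma}

\begin{proof}
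Write $y_1, y_2, y_3$ for the conjugates of an element $y$ of $L$. Choose an odd prime $\ell$ that splits completely in $L$, and a quadratic non-residue $u$ modulo $\ell$. By weak approximation there is an
element $c$ of $L$ that is close to $(1, -u, \ell)$ in $L \otimes \Q_\ell = \Q_\ell^3$. If $L$ is totally real we also require that $c_1, c_2 > 0 > c_3$. Choose a basis of $L$ over $\Q$, and let $\cC$ be the conic
\[
\Tr_{L/\Q}(c y^2) = 0 .
\]
Over $\Q_\ell$ this quadratic form is equivalent to $x_1^2 - ux_2^2 + \ell x_3^2$. Hence $\cC$ has no rational point.

The set $\Lambda$ of $\delta$ in $O_L$ with $\Tr_{L/\Q}(c\delta) = 0$ is a lattice of rank two. The norm $N = \Norm_{L/\Q}$ restricts to an irreducible binary cubic form on $\Lambda$. Fix a closed disc $\Omega$ in
$\Lambda \otimes \R$ on which $N$ does not vanish. If $L$ is totally real, the signs of the $c_i$ allow us to choose $\Omega$ so that the $\delta_i$ are all positive on it, or so that they have mixed signs. We make the first
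choice for the signature $(4, 0)$ and the second for $(0, 2)$.

The disc $T\Omega$ contains $\gg T^2$ primitive vectors of $\Lambda$. Let $Y$ be larger than the prime factors of $2\Delta_L$ and of the discriminant of the cubic form. If $q > Y$ is prime, then the primitive
$\delta$ with $q^2 \mid N(\delta)$ lie in at most three sublattices of index $q^2$. Each of these contains $O(T^2 q^{-2} + 1)$ primitive vectors of $\Lambda$ of length $O(T)$. Only primes $q \ll T^{3/2}$ can occur, so
these conditions exclude $O(T^2 Y^{-1} + T^{3/2})$ vectors in all. We fix $Y$ so large that this is a small proportion of the total. The density of the $\delta$ for which $q^a \mid N(\delta)$ for some prime $q \le Y$ tends to
zero as $a \to \infty$, and we fix a large $a$ as well. For each large $T$ there is then a $\delta$ in $\Lambda \cap T\Omega$ such that
\begin{equation}\label{sqfree}
|N(\delta)| = n_0 n_1, \qquad n_0 \ll 1, \qquad n_1 \asymp T^3,
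\end{equation}
where $n_0$ is composed of primes $q \le Y$, and $n_1$ is a product of distinct primes $q > Y$.

Identify $L \otimes \oQ$ with $\oQ^3$ by means of the three embeddings. The four points
\[
\bigl(\pm\sqrt{\delta_1} : \pm\sqrt{\delta_2} : \pm\sqrt{\delta_3}\bigr)
\]
lie on $\cC$, and they have height $\ll T^{1/2}$. They are the points $y$ for which $y^2$ is proportional to $\delta$, so they are permuted by $\mathrm{Gal}(\oQ/\Q)$. Let $G \subseteq S_4$ be the image of this action.
Changing the sign of the $i$th coordinate is a double transposition of the four points, and so it determines a partition into two pairs. In this way the Galois action on the three partitions is identified with the action on the embeddings of $L$.

Let $q$ be a prime factor of $n_1$, and extend the $q$-adic valuation to $\oQ$. As $q$ is unramified in $L$, exactly one $\delta_i$ has valuation $1$ and the other two are units. So the inertia group acts through the
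corresponding double transposition. Since $G$ also contains an element of order $3$, it contains $A_4$. Hence the field of definition $k$ of any one of the four points is a primitive quartic field with resolvent $L$. Also
$q^2$ divides $\Delta_k$, and (\ref{sqfree}) gives $|\Delta_k| \ge n_1^2 \gg T^6$.

If $L$ is totally real, complex conjugation fixes all four points when the $\delta_i$ are positive, and none of them when the signs are mixed. If $L$ is not totally real, complex conjugation is an odd permutation of order two, and so it
fixes two points. Thus $k$ has the prescribed signature.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

The discriminants of a quartic field and its cubic resolvent have the same sign. So the signatures in Lemma \ref{lempoints} are the only possible ones. For the fields in that lemma, Lemma \ref{lemconic} gives
\[
M(k) \gg_L |\Delta_k|^{1/2}\, T^{-1} \gg_L |\Delta_k|^{1/3}.
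\]
As $T \to \infty$ we obtain infinitely many fields. This proves (\ref{quartlow}).

Now let $k$ be any quartic field with resolvent $L$. Let $n$ be the product of the primes that ramify in $k$ and do not divide $2\Delta_L$. At such a prime $q$ the inertia group acts trivially on the three partitions. It is therefore tame,
and generated by a double transposition, so that $q^2$ exactly divides $\Delta_k$. The exponent of any prime in the discriminant of a quartic field is bounded. Hence $|\Delta_k| \ll_L n^2$.

Let $\beta$ belong to $O_k$ but not to $\Z$, and let $\beta_1, \dots, \beta_4$ be its conjugates. The product
\[
J = (\beta_1 + \beta_2 - \beta_3 - \beta_4)(\beta_1 - \beta_2 + \beta_3 - \beta_4)(\beta_1 - \beta_2 - \beta_3 + \beta_4)
\]
is symmetric in the conjugates, so it is a rational integer. The Galois group permutes the three factors transitively up to sign. If $J$ were zero, all three would vanish and $\beta$ would be rational. So $J \ne 0$.

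Let $q$ divide $n$, and number the conjugates so that $(12)(34)$ generates the inertia group of a prime above $q$ in the Galois closure. Then $\beta_1 \equiv \beta_2$ and $\beta_3 \equiv \beta_4$ modulo that prime, which therefore divides the second
factor. It follows that $n$ divides $J$, and so
\[
\max_i |\beta_i| \gg n^{1/3} \gg_L |\Delta_k|^{1/6}.
\]

Thus the second successive minimum of the lattice $O_k$ in $k \otimes \R$ is $\gg_L |\Delta_k|^{1/6}$. The dual of $O_k$ under the trace form is the inverse different, which has norm $|\Delta_k|^{-1}$. By Mahler's transference theorem
\cite[Chapter VIII]{Ca}, the second minimum of a lattice of rank four times the third minimum of its dual is bounded. So the inverse different contains elements $\omega_1, \omega_2$, linearly independent over $\Q$, all of whose conjugates are
$\ll_L |\Delta_k|^{-1/6}$. As $k$ is primitive, it is generated by $\omega_2/\omega_1$. By (\ref{height}),
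\[
M(k) \le H(\omega_1, \omega_2)^4 \ll_L |\Delta_k| \cdot |\Delta_k|^{-4/6} = |\Delta_k|^{1/3}.
\]
This is (\ref{quartup}).

\section{Small generators and the factors of $n$}

We close with two observations on the quintic fields $K = \Q(\theta)$ of Theorem \ref{thm2}.

First, the successive minima of $O_K$ do not determine the order of $M(K)$. By Lemma \ref{lemfamily} and (\ref{eta}), the numbers $1, \theta, \eta, \theta^2, \theta^3$ span a subgroup of bounded index in $O_K$. Their lengths have order
\[
1, \quad n^{2/5}, \quad n^{3/5}, \quad n^{4/5}, \quad n^{6/5},
\]
and the product of these is $n^3 \asymp |\Delta_K|^{1/2}$. By Minkowski's second theorem they are the orders of the successive minima, for every admissible $n$. Now consider the products of two primes
\[
n = p_1 p_2 \equiv 11 \pmod{1800}, \qquad X/2 < n \le X, \qquad X^{2/5} < p_1 \le 2X^{2/5}.
\]
There are $\gg X (\log X)^{-2}$ of them. The sieve of Section \ref{secsieve}, with the Siegel--Walfisz theorem applied to $p_2$, shows that a positive proportion are admissible. For these we have $M(K) \asymp |\Delta_K|^{1/5}$,
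whereas $M(K) \asymp |\Delta_K|^{4/15}$ for admissible primes.

Second, a small generator reveals a factor of $n$. Take $F = \Q$ in (\ref{key}). The right-hand side is at least $n^{8/5}$ if $e = 2$, and also if $r = 1$ or $r = n$. So there is an absolute constant $c_0 > 0$ with the following property. If
$K = \Q(\alpha)$ and $H(\alpha)^5 < c_0 n^{8/5}$, then
\[
\alpha = \frac{a\theta + b}{a'\theta + b'}, \qquad 1 < \gcd(b, b', n) < n,
\]
where $a, b, a', b'$ are integers with no common factor. These integers are unique up to a common sign, and can be found from $\alpha$ by linear algebra. For the admissible products $p_1 p_2$ above, with $X$ large, a generator of nearly least height therefore
yields the factorization of $n$.

\end{document}
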